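\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Rigid Kodaira fibrations and contractible complete curves]{Rigid Kodaira fibrations and contractible complete curves in the moduli space of curves}
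\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fiber genus $g\ge4$ we construct infinitely many commensurability classes of Kodaira fibrations all of whose finite \'etale covers are infinitesimally rigid. We also show that for infinitely many~$g$ the moduli space~$M_g$ contains a complete curve that can be contracted to a point.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Kodaira fibration} of genus~$g$ is a smooth morphism $f\colon S\to B$ from a complex projective surface to a smooth projective curve, whose fibers are connected curves of genus~$g$ that are not all isomorphic. Equivalently, it is a non-constant map $\varphi\colon B\to\cM_g$ from a complete curve to the moduli stack of smooth curves. Such maps exist exactly when $g\ge3$. The surface~$S$ is \emph{rigid} if its small deformations are all isomorphic to it, and \emph{infinitesimally rigid} if $H^1(S,T_S)=0$, which is a stronger condition. We call~$S$ \emph{\'etale infinitesimally rigid} if all of its connected finite \'etale covers are infinitesimally rigid. Two surfaces are \emph{commensurable} if they have a common finite \'etale cover.

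The first Kodaira fibrations were found by Kodaira \cite{Ko} and Atiyah \cite{At}. They vary in moduli, and their deformations were described by Kas \cite{Ka} and by Jost and Yau \cite{JY}. Catanese and Rollenske \cite[Cor.~6.6]{CR} discovered that rigid Kodaira fibrations exist. Their examples are covers of a product $X\times X$, branched along disjoint graphs of automorphisms of a triangle curve~$X$.

These examples leave two questions open. The first is whether a Kodaira fibration can be infinitesimally rigid, and whether it can remain rigid on all \'etale covers. Bauer and Catanese \cite{BC} (see also \cite{Ca}) record both properties for ball quotients, irreducible quotients of the bidisk and Mostow--Siu surfaces, and list them as unproven for the surfaces of \cite{CR}. The second is in which genera rigid Kodaira fibrations exist, and whether there can be infinitely many, up to commensurability, in one genus. For families that are allowed to degenerate, Teichm\"uller curves give infinitely many rigid examples in each genus (McMullen \cite{Mc}; see also Chen \cite{Ch}), but Teichm\"uller curves are never complete. We answer the first question, and we answer the second in every genus other than~$3$.

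\begin{thm}\label{thm:rigid}
For every $g\ge4$ there exist \'etale infinitesimally rigid Kodaira fibrations of genus~$g$.

Moreover, for each fixed~$g$ such surfaces form infinitely many commensurability classes.
\end{thm}

Write $M_g$ for the coarse moduli space. Let $H_g\subset M_g$ be the five-dimensional locus of curves that admit a map of degree $g-2$ to a curve of genus~$2$, with two simple branch points and with the full symmetric group as monodromy group. We say that a map $B\to\cM_g$ is \emph{infinitesimally rigid} if it has no non-trivial first-order deformation, where the source~$B$ is allowed to deform as well.

\begin{thm}\label{thm:dense}
For every $g\ge4$ there is a Zariski dense subset of~$H_g$ that is covered by images of infinitesimally rigid maps from complete curves to~$\cM_g$. In particular, $M_g$ contains infinitely many such complete curves.
\end{thm}

Keel and McKernan \cite{KM} use a different notion of rigidity for a curve in a variety, which asks that no multiple of the curve move in a family. Castravet and Tevelev \cite{CT} constructed curves on~$\overline M_{0,n}$ that meet the interior and are rigid in this sense. We obtain such curves that are complete and lie inside~$M_g$.

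\begin{thm}\label{thm:contract}
Let $p\ge547$ be a prime and let $g=(13p-1)/2$. There exist an irreducible complete curve $C\subset M_g$ and a holomorphic map from~$\overline M_g$ onto a normal compact complex space that contracts~$C$ to a point and is an isomorphism elsewhere.

In particular, $C$ has an analytic neighborhood that contains no other irreducible complete curve, and no multiple of~$C$ moves.
\end{thm}

\begin{rem}
We do not know whether Theorem~\ref{thm:rigid} holds for $g=3$, and we have not tried to optimize the genera in Theorem~\ref{thm:contract}. The target of the contraction in Theorem~\ref{thm:contract} is not projective, because a birational morphism from~$\overline M_g$ to a projective variety has its exceptional locus in the boundary \cite{GKM}.
\end{rem}

All three theorems are proved by computing normal bundles. As in the work of Gonz\'alez D\'iez and Harvey \cite{GH}, our families for Theorems~\ref{thm:rigid} and~\ref{thm:dense} are covers of a fixed curve~$X$ of genus~$2$, branched at two moving points that never collide. It is well known (see \cite[Ch.~2]{HM}) that such a pair of points can be obtained from any curve in the Jacobian~$J$ of~$X$ that misses the origin. We use the image of $X\subset J$ under multiplication by a large integer, translated by a point of order~$2$. Suitable torsion points on~$X$ force this curve to be tangent in six places to the branch curve of the difference map $X\times X\to J$. These tangencies make the normal bundle in $X\times X$ negative, and they cannot all survive a deformation of~$X$.

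The same method applies to the known examples.

\begin{prop}\label{prop:CR}
Let $X$ be a curve of genus at least~$2$, and let $\sigma_1=\mathrm{id},\sigma_2,\dots,\sigma_n$ be automorphisms of~$X$ with pairwise disjoint graphs. Assume that they generate a group~$G$ such that $X\to X/G$ is a cover of~$\bP^1$ with three branch points. Let $S\to X\times X$ be a finite morphism from a smooth connected surface that is \'etale away from the graphs and ramified at every point above them. Then~$S$ is \'etale infinitesimally rigid.
\end{prop}

The rigid surfaces of \cite[Cor.~6.6]{CR} are of this form.

\subsection*{Structure of the paper}
Section~\ref{sec:background} collects the positivity results that we use, relates the rigidity of~$S$ to the normal bundle of~$\varphi$, and states Proposition~\ref{prop:torsion} on torsion points of curves of genus~$2$. In Section~\ref{sec:M22} we construct complete curves in~$\cM_{2,2}$ with negative normal bundle. In Section~\ref{sec:rigid} we pass to branched covers and prove Theorems~\ref{thm:rigid} and~\ref{thm:dense}. Section~\ref{sec:contract} contains the proofs of Proposition~\ref{prop:CR} and Theorem~\ref{thm:contract}. Proposition~\ref{prop:torsion} is proved in Section~\ref{sec:torsion}.

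\section{Notation and Background}\label{sec:background}

We work over~$\bC$. Unless we say otherwise, curves are smooth, projective and connected. A map from a curve to a smooth variety or stack is an \emph{immersion} if its differential vanishes nowhere; it need not be injective. First-order deformations are taken over $\bC[\eps]$, where $\eps^2=0$, and are marked by a subscript~$\eps$.

Let $h\ge2$. A map $\psi\colon B\to\cM_{h,n}$ corresponds to a family of curves $\pi\colon Z\to B$ with~$n$ disjoint sections. If~$\Sigma$ is the union of these sections, then
\[
\psi^*T_{\cM_{h,n}}=R^1\pi_*T_{Z/B}(-\Sigma),
\]
and $d\psi$ is the Kodaira--Spencer map. When~$\psi$ is an immersion, its \emph{normal bundle} is $N_\psi=\psi^*T_{\cM_{h,n}}/T_B$. The first-order deformations of the pair $(B,\psi)$ are then classified by $H^0(B,N_\psi)$.

\subsection*{Negative bundles}
We call a vector bundle on a curve \emph{negative} if all of its non-zero subsheaves have negative degree. By a theorem of Hartshorne \cite{Ha}, this is equivalent to the ampleness of the dual bundle. Negativity is therefore preserved by direct sums, by passing to subbundles, and by finite pullback. A negative bundle has no non-zero sections.

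We use two classical positivity theorems.
\begin{enumerate}
\item[(P1)] For a Kodaira fibration $f\colon S\to B$, the bundle $f_*\omega_{S/B}^{\otimes2}$ is ample (see \cite{EV}). Equivalently, $\varphi^*T_{\cM_g}$ is negative.
\item[(P2)] Let $\rho\colon S\to X$ be a surjective morphism with connected fibers from a smooth projective surface to a curve. Then $\rho_*\omega_{S/X}$ is nef \cite{Fu}, and $R^1\rho_*\cO_S$ is the dual vector bundle \cite[Ch.~III]{BHPV}. Hence $H^0(X,T_X\otimes R^1\rho_*\cO_S)=0$ if~$X$ has genus at least~$2$.
\end{enumerate}

\begin{lem}\label{lem:criterion}
Let $f\colon S\to B$ be a Kodaira fibration whose classifying map~$\varphi$ is an immersion. If $H^0(B,N_\varphi)=0$, then $H^1(S,T_S)=0$.
\end{lem}

\begin{proof}
Push forward the sequence $0\to T_{S/B}\to T_S\to f^*T_B\to0$. Since $f_*T_{S/B}=0$ and the connecting map is~$d\varphi$, we obtain $f_*T_S=0$ and an exact sequence
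\[
0\to N_\varphi\to R^1f_*T_S\to T_B\otimes R^1f_*\cO_S\to0.
\]
By (P1) the subsheaf $T_B\subset\varphi^*T_{\cM_g}$ has negative degree, so~$B$ has genus at least~$2$. By (P2) the last term has no sections. Thus $H^1(S,T_S)=H^0(B,R^1f_*T_S)=H^0(B,N_\varphi)$.
\end{proof}

\subsection*{Points moving on a fixed curve}
Let $X$ be a curve of genus $h\ge2$, and let $\mathbf a=(a_1,\dots,a_n)\colon B\to X^n$ be an immersion whose image misses all diagonals. Write $L=\mathbf a^*T_{X^n}/T_B$ for its normal bundle. The graphs of the~$a_i$ are disjoint sections of $X\times B\to B$, so they define a map $\psi\colon B\to\cM_{h,n}$. Pushing forward the sequence
\begin{equation}\label{eq:upstairs}
0\to T_X(-\Sigma)\to T_X\to T_X|_\Sigma\to0
\end{equation}
from $X\times B$ to~$B$ gives
\begin{equation}\label{eq:tangent}
0\to\mathbf a^*T_{X^n}\to\psi^*T_{\cM_{h,n}}\to H^1(X,T_X)\otimes\cO_B\to0.
\end{equation}
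The differential of~$\psi$ takes values in the left-hand term, where it agrees with~$d\mathbf a$ up to sign. In particular~$\psi$ is an immersion.

We say that~$\mathbf a$ \emph{follows} a first-order deformation~$X_\eps$ of~$X$ if there is a first-order deformation~$B_\eps$ of~$B$ such that every~$a_i$ extends to a map $B_\eps\to X_\eps$. If $\xi\in H^1(X,T_X)$ is the class of~$X_\eps$, this means that $(a_1^*\xi,\dots,a_n^*\xi)$ lies in the image of $H^1(B,T_B)\to H^1(B,\mathbf a^*T_{X^n})$. The next lemma is a form of Gieseker's criterion \cite{Gi} for the ampleness of an extension.

\begin{lem}\label{lem:config}
Suppose that~$L$ is negative and that~$\mathbf a$ follows no non-trivial first-order deformation of~$X$. Then~$N_\psi$ is negative.
\end{lem}

\begin{proof}
Dividing \eqref{eq:tangent} by~$T_B$ gives an extension
\[
0\to L\to N_\psi\to H^1(X,T_X)\otimes\cO_B\to0.
\]
By \eqref{eq:upstairs}, its connecting map $H^1(X,T_X)\to H^1(B,L)$ sends~$\xi$, up to sign, to the image of $(a_i^*\xi)_i$. By assumption this map is injective.

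Let $F\subset N_\psi$ be a subsheaf with $\deg F\ge0$. Its image in the trivial bundle has degree at most~$0$, and $F\cap L$ has negative degree unless it vanishes. Hence~$F$ maps isomorphically onto a subsheaf of degree~$0$ of the trivial bundle. Such a subsheaf has the form $W\otimes\cO_B$ for a subspace $W\subset H^1(X,T_X)$. The extension splits over it, so the connecting map kills~$W$. Therefore $W=0$ and $F=0$.
\end{proof}

\subsection*{Branched covers}
Let $\psi\colon B\to\cM_{h,n}$ be non-constant, with family $(Z,\Sigma)$, and let~$Y$ be a connected cover of one fiber that is branched only at the marked points. After a finite \'etale base change, $Y$ extends to a family of covers. Indeed, the relevant Hurwitz stack is proper and \'etale over~$\cM_{h,n}$. For the covers used in this paper the automorphism group is trivial or cyclic, so the pullback of this stack to~$B$ is a gerbe with cyclic band over a finite \'etale cover of~$B$. Since~$B$ has positive genus, such a gerbe becomes trivial on a further finite \'etale cover.

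Suppose now that $f\colon S\to B$ is a family of curves of genus~$g$ with classifying map~$\varphi$, and that $q\colon S\to Z$ is a finite morphism over~$B$ that is \'etale over $Z\setminus\Sigma$. Its ramification divisor~$R$ satisfies $R\le q^*\Sigma$, and $T_{S/B}=q^*T_{Z/B}(-R)$. Vertical vector fields that vanish on~$\Sigma$ therefore lift to~$S$, which gives a map
\begin{equation}\label{eq:lift}
u\colon\psi^*T_{\cM_{h,n}}\to\varphi^*T_{\cM_g}.
\end{equation}
This is the differential of the map from the Hurwitz stack to~$\cM_g$, so $d\varphi=u\circ d\psi$.

\begin{lem}\label{lem:split}
Suppose that~$\psi$ is an immersion and that~$q$ is ramified at every point above~$\Sigma$; the second condition is empty when $n=0$. Then~$\varphi$ is an immersion, and $N_\varphi\cong N_\psi\oplus P$ with~$P$ negative.
\end{lem}

\begin{proof}
A local section of $q_*\cO_S(-R)$ vanishes at all points above~$\Sigma$, so its trace vanishes on~$\Sigma$. The trace thus defines a map $q_*T_{S/B}\to T_{Z/B}(-\Sigma)$, whose composition with the lifting of vector fields is multiplication by $\deg q$. It follows that~$u$ is the inclusion of a direct summand. A complement~$P$ is negative by (P1).
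\end{proof}

\begin{cor}\label{cor:etale}
Let $S\to B$ be a Kodaira fibration whose classifying map~$\varphi$ is an immersion. If $H^0(B',\nu^*N_\varphi)=0$ for every connected finite \'etale cover $\nu\colon B'\to B$, then~$S$ is \'etale infinitesimally rigid. This holds in particular if~$N_\varphi$ is negative.
\end{cor}

\begin{proof}
Let $S'\to S$ be a connected finite \'etale cover. The map $S'\to B$ is smooth, so its Stein factorization consists of a family of curves $S'\to B'$ and an \'etale cover $\nu\colon B'\to B$. Apply Lemma~\ref{lem:split} with $n=0$ to the \'etale map $S'\to S\times_BB'$. It shows that the classifying map of $S'\to B'$ is an immersion with normal bundle $\nu^*N_\varphi\oplus P$, where~$P$ is negative. Now use Lemma~\ref{lem:criterion}.
\end{proof}

\subsection*{Torsion points on curves of genus two}
Let $X$ be a curve of genus~$2$, with hyperelliptic involution~$\iota$ and Jacobian~$J$. Fix a Weierstrass point~$w$ and let
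\[
j\colon X\hookrightarrow J,\qquad j(x)=[x-w],
\]
so that $j\circ\iota=-j$. The curve $\Theta=j(X)$ is a principal polarization, with $\Theta^2=2$ and normal bundle~$K_X$. For $x\in X$ let $\lambda_x\subset T_0J$ be the tangent line to~$\Theta$ at~$j(x)$, translated to the origin. The map $x\mapsto\lambda_x$ is the canonical map of~$X$, so $\lambda_x=\lambda_y$ if and only if $y\in\{x,\iota x\}$.

The involution~$\iota$ and the point~$w$ extend to any first-order deformation~$X_\eps$, and so does the embedding~$j$. Each torsion point of~$J$ extends uniquely to a torsion section of~$J_\eps$. The sections of~$J_\eps$ that reduce to the origin form the group~$\eps\,T_0J$.

\begin{defn}\label{def:triple}
Points $x_1,x_2,x_3\in X$ form a \emph{rigid torsion triple} if the following conditions hold.
\begin{enumerate}
\item[(a)] The six points $x_i$ and $\iota x_i$ are distinct.
\item[(b)] There are a point $t\in J$ of order exactly~$2$ and a positive integer~$k$ divisible by~$4$ such that $k\,j(x_i)=t$ for $i=1,2,3$.
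\item[(c)] If $X_\eps$ is a first-order deformation of~$X$ on which each~$x_i$ extends to a section whose image in~$J_\eps$ is torsion, then~$X_\eps$ is trivial.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:torsion}
The curves of genus~$2$ that carry a rigid torsion triple are dense in~$M_2$ for the analytic topology.
\end{prop}

The proof is a computation with periods, which we postpone to Section~\ref{sec:torsion}.

\section{Complete curves in $\cM_{2,2}$ with negative normal bundle}\label{sec:M22}

Throughout this section $X$ is a curve of genus~$2$ with a rigid torsion triple $x_1,x_2,x_3$, and $t$ and~$k$ are as in Definition~\ref{def:triple}. We set
\[
T=\{z\in X: j(z)\text{ is torsion}\}.
\]
This set is finite, by Raynaud's theorem \cite{Ra} that a curve of genus at least~$2$ in an abelian variety contains only finitely many torsion points. We write $\Delta\subset X\times X$ for the diagonal.

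We first construct a curve from an integer~$m$ that satisfies certain conditions, and afterwards check that such integers exist.

\begin{lem}\label{lem:construction}
Let $m>2$ be an integer such that
\begin{enumerate}
\item[(i)] $(m-2)\,j(x_i)=t$ for $i=1,2,3$;
\item[(ii)] $m\,j(z)+t\ne0$ for all $z\in X$;
\item[(iii)] $4m^2>|T|+2$.
\end{enumerate}
Then there are a curve~$B$, a double cover $\pi\colon B\to X$ and an immersion $(a,b)\colon B\to(X\times X)\setminus\Delta$ such that
\begin{equation}\label{eq:main}
j\circ a-j\circ b=m\,(j\circ\pi)+t.
\end{equation}
They satisfy
\begin{equation}\label{eq:numerics}
\deg a=\deg b=2m^2,\qquad 2g(B)-2=8m^2+4-2\tau
\end{equation}
for an integer~$\tau$ with $6\le\tau\le|T|$. The resulting map $\psi\colon B\to\cM_{2,2}$ has negative normal bundle.
\end{lem}

\begin{proof}
\emph{Step 1: the double cover.}
The map $\Sym^2X\to J$ given by $x+y\mapsto j(x)+j(y)$ contracts the canonical pencil to~$0$ and is an isomorphism over $J\setminus\{0\}$. By (ii) the immersion
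\[
c\colon X\to J,\qquad c(z)=m\,j(z)+t,
\]
lifts to $\Sym^2X$. Write~$D_z$ for the effective divisor of degree~$2$ that corresponds to~$c(z)$. It is never a canonical divisor.

Let $B_0\to X$ be the pullback along~$c$ of the double cover $X\times X\to\Sym^2X$. The branch curve of the latter is $\Gamma=\{2x:x\in X\}$. The map $x\mapsto2j(x)$ is injective away from the Weierstrass points, so the image of~$\Gamma$ in~$J$ has class~$4\Theta$. Since $c_*[X]=m^2\Theta$, the divisor~$c^*\Gamma$ has degree~$8m^2$. That $c(X)$ is not contained in~$\Gamma$ follows from the next step.

\emph{Step 2: the tangencies.}
Suppose that $D_z=2x$. Then~$x$ is not a Weierstrass point. The curve~$c$ is tangent to~$\Gamma$ at~$z$ if and only if $\lambda_z=\lambda_x$, that is, if and only if $x\in\{z,\iota z\}$. In that case $(m\mp2)\,j(z)+t=0$, and so $z\in T$. Hence the number~$\tau$ of points of tangency is at most~$|T|$. If~$z$ is one of the six points $x_i,\iota x_i$, then (i) and $2t=0$ give $c(z)=2j(z)$, so that $D_z=2z$. Therefore $\tau\ge6$.

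We claim that all these tangencies are simple. Since~$x$ is not a Weierstrass point, there are a local coordinate~$s$ at~$x$ and linear coordinates on~$J$ in which
\[
j-j(x)=\bigl(s,\;s^2+O(s^3)\bigr).
\]
If $x=z$, put $e=m$. If $x=\iota z$, put $e=-m$ and use~$\iota$ to transport the coordinate~$s$ to~$z$. The divisor attached to the point with coordinate~$s$ near~$z$ then consists of two points with coordinates $s_1,s_2$ that satisfy
\[
s_1+s_2=es,\qquad s_1^2+s_2^2+(\text{higher order terms})=es^2+O(s^3).
\]
Consequently
\[
(s_1-s_2)^2=(2e-e^2)s^2+O(s^3).
\]
The left-hand side is a local equation of~$\Gamma$, and $2e-e^2\ne0$ because $m>2$. This proves the claim.

Let $\pi\colon B\to X$ be the normalization of~$B_0$. We have shown that~$\pi$ has $8m^2-2\tau$ branch points. This number is positive by (iii), so~$B$ is connected, and its genus is given by \eqref{eq:numerics}.

\emph{Step 3: the map to $X\times X$.}
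By construction there are maps $a,a'\colon B\to X$ with $a(y)+a'(y)=D_{\pi(y)}$ for all $y\in B$. Put $b=\iota\circ a'$. Then \eqref{eq:main} holds, and $a(y)\ne b(y)$ for every~$y$, since $D_{\pi(y)}$ is not canonical.

Where~$\pi$ is unramified, the right-hand side of \eqref{eq:main} is an immersion, and hence so is $(a,b)$. At a ramification point of~$\pi$ the curve~$c$ is transverse to~$\Gamma$. If $s_1,s_2$ are the values at $a,a'$ of a local coordinate on~$X$, then $s_1-s_2$ is a local coordinate on~$B$ there. So $(a,b)$ is an immersion everywhere.

For $x\in X$, the divisor~$D_z$ contains~$x$ exactly when $c(z)\in j(x)+\Theta$. Hence $\deg a=\deg b=m^2\Theta^2=2m^2$. The normal bundle~$L$ of $(a,b)$ is therefore a line bundle of degree
\[
\deg L=-2\deg a-2\deg b+2g(B)-2=4-2\tau<0.
\]
By Lemma~\ref{lem:config}, the negativity of~$N_\psi$ now follows from the claim below.
\end{proof}

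\begin{claim}\label{claim:follow}
If $(a,b)$ follows a first-order deformation~$X_\eps$ of~$X$, then~$X_\eps$ is trivial.
\end{claim}

\begin{proof}
Let $a_\eps,b_\eps\colon B_\eps\to X_\eps$ extend $a,b$, and put $a'_\eps=\iota\circ b_\eps$. We keep the notation~$j$ for the embedding $X_\eps\hookrightarrow J_\eps$, and~$t$ for the section of order~$2$ that extends~$t$. Multiplication by~$m$ on~$J_\eps$ is \'etale. By \eqref{eq:main} there is therefore a map $\zeta\colon B_\eps\to J_\eps$ that extends $j\circ\pi$ and satisfies
\[
j\circ a_\eps+j\circ a'_\eps=m\zeta+t.
\]

We first show that~$\zeta$ factors through a translate of~$X_\eps$. The equation of the divisor $j(X_\eps)\subset J_\eps$ pulls back under~$\zeta$ to~$\eps\theta$, for some $\theta\in H^0(B,\pi^*K_X)$. We have $\pi_*\cO_B=\cO_X\oplus M^{-1}$, where $\deg M=4m^2-\tau>2$ by (iii). Hence $H^0(B,\pi^*K_X)=H^0(X,K_X)$. Translating~$\zeta$ by~$\eps v$, where $v\in T_0J$, changes~$\theta$ by the image of~$v$ under the natural map
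\[
T_0J\to H^0(X,N_{\Theta/J})=H^0(X,K_X).
\]
This map is injective because $H^0(X,T_X)=0$, and both spaces have dimension~$2$. We can thus make~$\theta$ vanish by a translation. In other words, there are an extension $\pi_\eps\colon B_\eps\to X_\eps$ of~$\pi$ and a vector $v\in T_0J$ such that
\begin{equation}\label{eq:deformed}
j\circ a_\eps+j\circ a'_\eps=m\,(j\circ\pi_\eps)+t+\eps v.
\end{equation}

Now let~$x$ be one of the six points $x_i,\iota x_i$, and let~$x_\eps$ be any section of~$X_\eps$ through~$x$. By (i) we can write
\[
(m-2)\,j(x_\eps)+t=\eps\,r(x_\eps),\qquad r(x_\eps)\in T_0J.
\]
Choose $y\in B$ with $\pi(y)=x$. Since $D_x=2x$, we have $a(y)=a'(y)=x$. As~$B_\eps$ is smooth, $y$ extends to a section~$y_\eps$. The three sections $a_\eps(y_\eps)$, $a'_\eps(y_\eps)$ and $\pi_\eps(y_\eps)$ of~$X_\eps$ pass through~$x$, so their images in~$J_\eps$ differ from~$j(x_\eps)$ by elements of~$\eps\lambda_x$. Evaluating \eqref{eq:deformed} at~$y_\eps$ gives
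\[
r(x_\eps)+v\in\lambda_x.
\]
The same holds for the section~$\iota x_\eps$. Since $r(\iota x_\eps)=-r(x_\eps)$ and $\lambda_{\iota x}=\lambda_x$, subtracting the two relations shows that $r(x_\eps)\in\lambda_x$.

Moving~$x_\eps$ by a tangent vector to~$X$ at~$x$ changes~$r(x_\eps)$ by $m-2$ times the corresponding element of~$\lambda_x$. We may therefore choose~$x_\eps$ with $r(x_\eps)=0$, and then~$j(x_\eps)$ is torsion. This applies to each of $x_1,x_2,x_3$, so~$X_\eps$ is trivial by Definition~\ref{def:triple}(c).
\end{proof}

It remains to meet the conditions on~$m$.

\begin{lem}\label{lem:m}
Infinitely many integers~$m$ satisfy the hypotheses of Lemma~\ref{lem:construction}. Distinct values of~$m$ give curves with distinct images in $X\times X$.
\end{lem}

\begin{proof}
Let~$Q$ be the product of the odd primes that divide the order of~$j(z)$ for some $z\in T$. Take
\[
m=kQr+2,
\]
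where~$r$ is an odd positive integer. Condition (i) holds because~$Qr$ is odd, and (iii) holds when~$r$ is large.

Suppose that $m\,j(z)+t=0$. Then $2m\,j(z)=0$, so $z\in T$. Since~$m$ is prime to~$Q$ and $m\equiv2\pmod4$, the order of~$j(z)$ divides~$4$. Thus the divisor~$4z$ is linearly equivalent to~$4w$, and hence lies in~$|2K_X|$. In genus~$2$ every bicanonical divisor is a sum of two canonical divisors, so~$z$ is a Weierstrass point. Then $2j(z)=0$, and as~$m$ is even we get $t=0$. This contradiction proves (ii).

No non-zero translation of~$J$ preserves~$\Theta$, so~$c$ is birational onto its image, which therefore has class~$m^2\Theta$. By \eqref{eq:main}, this image is determined by the image of $(a,b)$. This gives the last assertion.
\end{proof}

\begin{rem}
The image of~$B$ in $X\times X$ is the preimage of an ample curve in~$J$ under the difference map, so its multiples do move. The normal bundle~$L$ can be negative because the immersion $(a,b)$ has many self-intersections. For this reason Theorem~\ref{thm:contract} requires a different curve.
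\end{rem}

\section{Rigid Kodaira fibrations in every genus $g\ge4$}\label{sec:rigid}

We now take covers of~$X$ branched at the two moving points. To reach every genus we use covers with simple branching. In degree at least~$3$ these have unramified points above the branch points, so Lemma~\ref{lem:split} does not apply. Instead we use the projection of the total space to~$X$.

\begin{lem}\label{lem:simple}
Let $X$ have genus~$2$, and let $(a,b)\colon B\to(X\times X)\setminus\Delta$ be an immersion such that $\psi\colon B\to\cM_{2,2}$ has negative normal bundle. Let $g\ge4$ and $y\in B$. Let $Y\to X$ be a cover of degree $g-2$ with full symmetric monodromy group, which is branched exactly over $a(y)$ and~$b(y)$, with a transposition as local monodromy at each.

Then~$Y$ is a fiber of a Kodaira fibration~$S$ of genus~$g$ over a finite \'etale cover of~$B$, such that~$S$ is \'etale infinitesimally rigid, its classifying map is infinitesimally rigid, and
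\begin{equation}\label{eq:slope}
\frac{c_1^2(S)}{c_2(S)}=2+\frac{3(\deg a+\deg b)}{(2g-2)(2g(B)-2)}.
\end{equation}
\end{lem}

\begin{proof}
By the Riemann--Hurwitz formula, $Y$ has genus~$g$. Neither the hypotheses nor the right-hand side of \eqref{eq:slope} change when~$B$ is replaced by a connected finite \'etale cover. We may therefore assume that~$Y$ extends to a family of covers
\[
q=(\rho,f)\colon S\to X\times B.
\]
The ramification divisor of~$q$ is a disjoint union $R=R_a+R_b$ of two sections of~$f$, which map isomorphically onto the graphs of~$a$ and~$b$. Both~$a$ and~$b$ are non-constant: if one were constant, the other would omit a value and be constant too.

We first compute $H^1(S,\rho^*T_X)$. The branch locus of~$q$ contains no curve $\{x\}\times B$, so the fibers of~$\rho$ are reduced. The finite part $X'\to X$ of the Stein factorization of~$\rho$ is thus \'etale. It is also an intermediate cover of $Y\to X$, which is ramified and has primitive monodromy. Hence $X'=X$, and~$\rho$ has connected fibers. By (P2) and the Leray spectral sequence for~$\rho$, pullback is an isomorphism $H^1(X,T_X)\cong H^1(S,\rho^*T_X)$. Since $f_*\rho^*T_X=0$, the Leray spectral sequence for~$f$ turns this into
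\begin{equation}\label{eq:leray}
H^1(X,T_X)\xrightarrow{\ \sim\ }H^0(B,R^1f_*\rho^*T_X).
\end{equation}

The pullback of \eqref{eq:upstairs} by~$q$ maps to the exact sequence
\[
0\to T_{S/B}\to\rho^*T_X\to\rho^*T_X|_R\to0.
\]
Pushing forward to~$B$ gives a commutative diagram
\[
\begin{CD}
a^*T_X\oplus b^*T_X @>>> \psi^*T_{\cM_{2,2}} @>>> H^1(X,T_X)\otimes\cO_B\\
@| @VVuV @VVV\\
a^*T_X\oplus b^*T_X @>>> \varphi^*T_{\cM_g} @>>> R^1f_*\rho^*T_X
\end{CD}
\]
whose rows are short exact sequences of vector bundles, where~$u$ is the map \eqref{eq:lift}. The differential of~$\psi$ embeds~$T_B$ as a subbundle of the left-hand term. Since $d\varphi=u\circ d\psi$, the map~$\varphi$ is an immersion. Divide the first two columns by~$T_B$ and compare the long exact sequences in cohomology. By \eqref{eq:leray} we obtain
\[
H^0(B,N_\varphi)\cong H^0(B,N_\psi)=0.
\]
So~$\varphi$ is infinitesimally rigid. The same argument applies after any connected finite \'etale base change, and Corollary~\ref{cor:etale} shows that~$S$ is \'etale infinitesimally rigid.

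Finally, $K_{S/B}=\rho^*K_X+R_a+R_b$ and $\rho^*K_X\cdot R_a=2\deg a$. Adjunction for the section~$R_a$ reads $(K_{S/B}+R_a)\cdot R_a=0$, so $R_a^2=-\deg a$, and likewise for~$R_b$. Hence $K_{S/B}^2=3(\deg a+\deg b)$. Formula \eqref{eq:slope} follows from $c_2(S)=(2g-2)(2g(B)-2)$ and $c_1^2(S)=K_{S/B}^2+2c_2(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Proposition~\ref{prop:torsion} there is a curve~$X$ with a rigid torsion triple. For each of the integers~$m$ provided by Lemma~\ref{lem:m}, we obtain from Lemma~\ref{lem:construction} a curve~$B$ to which Lemma~\ref{lem:simple} applies.

A cover~$Y$ of the required kind exists for every $g\ge4$. In the standard presentation of the fundamental group of~$X$ minus two points, send the loops around both punctures to $(1\,2)$, one of the four remaining generators to $(1\,2\cdots g-2)$, and the other three to the identity. We thus get an \'etale infinitesimally rigid Kodaira fibration~$S_m$ of genus~$g$.

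By \eqref{eq:numerics} and \eqref{eq:slope},
\[
\frac{c_1^2(S_m)}{c_2(S_m)}=2+\frac{3m^2}{(g-1)(4m^2+2-\tau)},\qquad 6\le\tau\le|T|.
\]
These numbers are strictly larger than $2+\frac{3}{4(g-1)}$ and converge to it as $m\to\infty$. They therefore take infinitely many values. Since $c_1^2/c_2$ is invariant under finite \'etale covers, the surfaces~$S_m$ lie in infinitely many commensurability classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If~$X$ has a rigid torsion triple, then by Lemma~\ref{lem:m} our construction gives infinitely many distinct curves in $X\times X$. Their union is Zariski dense in the fiber of $\cM_{2,2}\to\cM_2$ over~$X$. By Proposition~\ref{prop:torsion}, the union of these curves over all such~$X$ is Zariski dense in~$\cM_{2,2}$.

The locus~$H_g$ is the image of a Hurwitz stack that is \'etale over~$\cM_{2,2}$. The preimage of our dense set is dense in that stack, and by Lemma~\ref{lem:simple} each of its points maps to a point on the image of an infinitesimally rigid complete curve in~$\cM_g$.
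\end{proof}

\section{Contractible complete curves in $M_g$}\label{sec:contract}

We now consider points that move by automorphisms of a fixed curve, as in \cite{CR}.

\begin{lem}\label{lem:triangle}
Let $X$, of genus~$h$, and $\sigma_1,\dots,\sigma_n$ be as in Proposition~\ref{prop:CR}. Then the map
\[
\psi\colon X\to\cM_{h,n},\qquad x\mapsto(X,\sigma_1x,\dots,\sigma_nx),
\]
is an immersion with negative normal bundle.
\end{lem}

\begin{proof}
Use~$d\sigma_i$ to identify $\sigma_i^*T_X$ with~$T_X$. The normal bundle~$L$ of $(\sigma_1,\dots,\sigma_n)$ is then the quotient of $T_X^{\oplus n}$ by the diagonal, so $L\cong T_X^{\oplus(n-1)}$ is negative.

The map $(\sigma_1,\dots,\sigma_n)$ follows the deformation with class~$\xi$ if and only if all the classes $\sigma_i^*\xi\in H^1(X,T_X)$ coincide. As $\sigma_1=\mathrm{id}$, this says that~$\xi$ is $G$-invariant. The space $H^1(X,T_X)^G$ is the space of first-order deformations of~$X/G$ with its branch points marked, which is zero for~$\bP^1$ with three points. Lemma~\ref{lem:config} now applies.
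\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CR}]
The graphs are disjoint sections of the first projection $X\times X\to X$, so the composition $S\to X$ is smooth. Its Stein factorization consists of a family of curves $S\to B$ and an \'etale cover $B\to X$. By Lemmas~\ref{lem:triangle} and~\ref{lem:split}, the classifying map of this family is an immersion with negative normal bundle. We conclude by Corollary~\ref{cor:etale}.
\end{proof}

To contract a curve we also need its image to be free of self-intersections. We will use Grauert's criterion \cite{Gr}: a compact connected submanifold of a complex manifold whose conormal bundle is ample can be contracted to a point of a normal complex space.

\begin{proof}[Proof of Theorem~\ref{thm:contract}]
Let $X\subset\bP^2$ be the Fermat quintic, which has genus~$6$. Its automorphism group is $G\rtimes\mathfrak S_3$ (see \cite{Tz}), where
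\[
G=(\bZ/5)^3/\langle(1,1,1)\rangle
\]
multiplies the coordinates by fifth roots of unity and~$\mathfrak S_3$ permutes them. The map $X\to X/G$ is a cover of~$\bP^1$ with three branch points. An element of~$G$ with three distinct entries fixes only the coordinate points of~$\bP^2$, so it has no fixed point on~$X$. Take
\[
\sigma_1=(0,0,0),\qquad\sigma_2=(0,1,2),\qquad\sigma_3=(0,2,1).
\]
These elements generate~$G$, and each of their pairwise differences has three distinct entries. So Lemma~\ref{lem:triangle} applies.

Over a finite \'etale cover $B\to X$, choose a family $S\to B$ of cyclic covers of~$X$ of degree~$p$, branched at $\sigma_1x,\sigma_2x,\sigma_3x$ with local monodromies $1,2,-3\in\bZ/p$. The fibers satisfy $2g-2=10p+3(p-1)$, so $g=(13p-1)/2$. After a further \'etale base change the family carries a level~$3$ structure. It then defines a map $\varphi\colon B\to M_g(3)$ to the smooth variety of curves with level~$3$ structure, which is \'etale over~$\cM_g$. By Lemmas~\ref{lem:triangle} and~\ref{lem:split}, $\varphi$ is an immersion with negative normal bundle.

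Let $\widetilde C\subset M_g(3)$ be the union of the translates of~$\varphi(B)$ under $\Sp_{2g}(\bZ/3)$. If two local branches of~$\widetilde C$ meet, then two fibers of $S\to B$ are isomorphic, compatibly with suitably translated level structures. By Claim~\ref{claim:embedded} below, this isomorphism extends to the nearby fibers, so the two branches coincide. Hence~$\widetilde C$ is a disjoint union of smooth complete curves. Each is covered by~$B$ and so has negative normal bundle.

By Grauert's criterion we can contract every component of~$\widetilde C$ to a point. The contraction is unique, so $\Sp_{2g}(\bZ/3)$ acts on the resulting normal space. Passing to the quotient gives a contraction of the image $C\subset M_g$ of~$B$. As~$C$ is disjoint from the boundary, this extends to~$\overline M_g$. The preimage of a Stein neighborhood of the contracted point contains no irreducible complete curve other than~$C$.
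\end{proof}

\begin{claim}\label{claim:embedded}
Every isomorphism $\theta\colon S_y\to S_{y'}$ between two fibers of $S\to B$ extends to an isomorphism between the restrictions of the family to analytic neighborhoods of~$y$ and~$y'$.
\end{claim}

\begin{proof}
By the Hurwitz bound, the automorphism group of a fiber has order at most $84(g-1)<546p$. As $p\ge547$, the Sylow theorems show that the deck group is its only subgroup of order~$p$. So~$\theta$ conjugates one deck group to the other, by multiplication by some $e\in(\bZ/p)^\times$, and descends to an automorphism~$\gamma$ of~$X$.

The set $\{1,2,-3\}$ of local monodromies is stable under multiplication by~$e$, so the order of~$e$ divides~$3$. If it were~$3$, we would have $2^3\equiv1\pmod p$, which is false. Hence $e=1$, and~$\gamma$ respects the numbering of the branch points. If $x,x'\in X$ are the images of $y,y'$, this means that
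\[
\gamma\sigma_ix=\sigma_ix',\qquad i=1,2,3.
\]

In particular $x'=\gamma x$, and each element $\sigma_i^{-1}\gamma\sigma_i\gamma^{-1}$ fixes~$x'$. The map $\sigma\mapsto\sigma^{-1}\gamma\sigma\gamma^{-1}$ is an endomorphism of the abelian group~$G$, and the~$\sigma_i$ generate~$G$. Its whole image therefore fixes~$x'$. If~$\gamma$ were not in~$G$, it would move some coordinate, and this image would contain an element whose entries are $1,-1,0$ in some order. Such an element has no fixed point on~$X$.

Thus $\gamma\in G$, and~$\gamma$ commutes with every~$\sigma_i$. It therefore identifies the family of pointed curves $(X,\sigma_1z,\sigma_2z,\sigma_3z)$ for~$z$ near~$x$ with the same family for~$z$ near~$x'$. Since the Hurwitz stack is \'etale over~$\cM_{6,3}$, the isomorphism~$\theta$ extends to the covers of these two families.
\end{proof}

\section{Proof of Proposition~\ref{prop:torsion}}\label{sec:torsion}

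We show that the real coordinates of three points of~$X$ in its Jacobian are, at suitable points, local coordinates on the moduli space of genus~$2$ curves with three marked points. This is an instance of the generic rank results for Betti maps of Andr\'e, Corvaja and Zannier \cite{ACZ} and of Gao \cite{Ga}. The case we need has a short direct proof.

Let~$X_0$ be any curve of genus~$2$. Since $\Sym^2H^0(K_{X_0})\cong H^0(K_{X_0}^{\otimes2})$, the period map identifies the base of a small Kuranishi family of~$X_0$ with a neighborhood~$U$ of its period matrix~$\Pi_0$ in the Siegel upper half-space. Tangent vectors to~$U$ are complex symmetric $2\times2$ matrices, and the Jacobian of the fiber over~$\Pi$ is $\bC^2/(\bZ^2+\Pi\bZ^2)$. Fix a Weierstrass section of the family.

After shrinking~$U$, choose a chart $U\times D$ on the total space around a non-Weierstrass point of~$X_0$, where~$D$ is a disk. We take it small enough to be disjoint from its image under~$\iota$. Any three distinct points of~$D$ then satisfy condition (a) of Definition~\ref{def:triple}. On this chart~$j$ lifts to a holomorphic map $A\colon U\times D\to\bC^2$. We write~$A'$ for its derivative along~$D$. The two components of~$A'$ represent a basis of holomorphic differentials, so they are linearly independent functions without common zeros.

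Define real analytic maps $\alpha,\beta\colon U\times D\to\bR^2$ by
\[
A=\alpha+\Pi\beta,\qquad\text{so that}\qquad\beta=(\Ima\Pi)^{-1}\Ima A,
\]
and consider the map between real manifolds of dimension~$12$
\[
\Phi\colon U\times D^3\to(\bR^4)^3,\qquad
(\Pi,x_1,x_2,x_3)\mapsto\bigl((\alpha,\beta)(\Pi,x_i)\bigr)_{i=1,2,3}.
\]
Since $dA=d\alpha+\Pi\,d\beta+(d\Pi)\beta$, a tangent vector $(\xi,v_1,v_2,v_3)$ lies in the kernel of~$d\Phi$ if and only if
\begin{equation}\label{eq:kernel}
\partial_\xi A(x_i)+v_iA'(x_i)=\xi\,\beta(x_i),\qquad i=1,2,3.
\end{equation}

We first find a point above~$\Pi_0$ at which this kernel vanishes. For $x\in D$ define a complex linear form on symmetric matrices by
\[
\ell_x(\xi)=\det\bigl(A'(x),\ \partial_\xi A(x)-\xi\,\beta(x)\bigr),
\]
where everything is evaluated at $\Pi=\Pi_0$. Suppose that $\ell_x(\xi)=0$ for all $x\in D$. The only term that is not holomorphic in~$x$ is~$\beta(x)$, so applying $\partial/\partial\bar x$ gives
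\[
\det\bigl(A'(x),\ \xi\,(\Ima\Pi_0)^{-1}\,\overline{A'(x)}\bigr)=0\qquad\text{for all }x\in D.
\]
The components $A'_1,A'_2$ are linearly independent holomorphic functions, so the four products $A'_r\overline{A'_s}$ are linearly independent. It follows that $\xi\,(\Ima\Pi_0)^{-1}=0$, and so $\xi=0$.

The forms~$\ell_x$ therefore span the dual of the three-dimensional space of symmetric matrices. Choose $x_1,x_2,x_3\in D$ such that $\ell_{x_1},\ell_{x_2},\ell_{x_3}$ form a basis; these points are distinct. At $(\Pi_0,x_1,x_2,x_3)$, equation \eqref{eq:kernel} implies $\ell_{x_i}(\xi)=0$ for all~$i$. Hence $\xi=0$, and then $v_i=0$ because $A'(x_i)\ne0$. So there are arbitrarily small neighborhoods~$W$ of this point on which the three marked points remain distinct and~$\Phi$ is a diffeomorphism onto an open set.

If~$k$ is a sufficiently large multiple of~$4$, then~$\Phi(W)$ contains a point whose three components all lie in
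\[
\tfrac1k\bigl((\tfrac12,0,0,0)+\bZ^4\bigr).
\]
Its preimage in~$W$ is a curve~$X$ with three points that satisfy conditions (a) and (b) of Definition~\ref{def:triple}, where~$t$ is the point with real coordinates $(\tfrac12,0,0,0)$.

To check (c), note that a first-order deformation of~$X$ with sections through the three points is given by a tangent vector $(\xi,v_1,v_2,v_3)$ to~$W$. The unique torsion section through a torsion point with real coordinates $(\alpha_i,\beta_i)$ is $\Pi\mapsto\alpha_i+\Pi\beta_i$, with $\alpha_i$ and~$\beta_i$ held constant. The three deformed points are therefore torsion exactly when \eqref{eq:kernel} holds. Since~$d\Phi$ is injective on~$W$, this forces $\xi=0$, and the deformation is trivial.

Thus~$X$ carries a rigid torsion triple. As~$X_0$ was arbitrary and~$W$ was arbitrarily small, such curves are dense in~$M_2$.\qed

\end{document}
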